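\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ques}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\B}{\mathbb B}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\onab}{\overline{\nabla}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Sharp boundary inequalities]{Sharp boundary inequalities under a nonzero lower bound on Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

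\begin{abstract}
For a compact manifold with $\Ric\ge (n-1)k$, we prove a Poincar\'e type inequality for maps from its boundary to a space form of curvature $k$, assuming an explicit lower bound on the boundary mean curvature. For $k=0$ it reduces to an inequality of Miao and Wang. For $k\neq 0$, unlike theirs, it is an equality on every domain in the space form that satisfies the hypothesis. We deduce sharp total mean curvature inequalities and mean curvature rigidity theorems for boundaries isometrically immersed, with any codimension, in a hyperbolic space or a hemisphere.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper is about the sharp form of the constraints that a nonzero lower bound on Ricci curvature places on the boundary of a manifold. Throughout, $(\Omega,g)$ is a smooth, compact, connected Riemannian manifold of dimension $n\ge2$ with nonempty boundary $\Sigma$. We write $\II$ and $H=\tr\II$ for the second fundamental form and the mean curvature of $\Sigma$ with respect to the outward unit normal $\nu$.

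Suppose $\Ric\ge(n-1)kg$ and $H>0$. Miao and Wang \cite[Theorems 1.1 and 2.1]{MW} proved that
\begin{equation}\label{MW1}
\int_\Sigma \II(\nabla_\Sigma\eta,\nabla_\Sigma\eta)\,d\sigma\le\int_\Sigma\frac{(\Delta_\Sigma\eta+t\eta)^2}{H}\,d\sigma
\end{equation}
for all functions $\eta$ on $\Sigma$ and all $t\le\frac12(n-1)k$. When $k=0$, summing over the components of an isometric immersion $\Sigma\to\R^m$ with mean curvature vector $\vec H_0$ gives
\begin{equation}\label{MW2}
\int_\Sigma H\,d\sigma\le\int_\Sigma\frac{|\vec H_0|^2}{H}\,d\sigma ,
\end{equation}
with equality for Euclidean domains. When $k\ne0$, no nonconstant function attains equality in \eqref{MW1}, and the resulting analogues of \eqref{MW2} are always strict \cite[Theorems 1.3 and 1.4]{MW}. In \cite[Section 4]{MW} the authors ask for sharp inequalities with rigidity in this case (see also \cite{W}).

We begin with a version of \eqref{MW1} in which $\eta$ is replaced by a map into the model space. Normalize $k\in\{-1,0,1\}$, and let $(\M^m_k,\bar g)$ be the simply connected space form of curvature $k$ and dimension $m\ge n$. Let $\B\subset\M^m_k$ be a closed ball with center $o$ and radius $\rho>0$, where $\rho<\frac\pi2$ if $k=1$. On $\B$ define
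\[
V=\cosh d(o,\cdot),\qquad V=1,\qquad V=\cos d(o,\cdot)
\]
for $k=-1,0,1$ respectively, and set $\zeta=\onab V/V$. For a smooth map $X:\Sigma\to\B$ with tension field $\tau(X)=\tr\nabla dX$, put
\[
\vec T=\tau(X)+\tfrac12\big(|dX|^2-(n-1)\big)\zeta,\qquad \delta^2=\sum_{\alpha=1}^{n-1}(s_\alpha-1)^2 ,
\]
where the $s_\alpha$ are the singular values of $dX$. The superscripts $\top$ and $\perp$ denote the components along and orthogonal to the image of $dX$. If $X$ is an isometric immersion, then $\vec T=\vec T^\perp$ is its mean curvature vector and $\delta=0$. In integrals over $\Sigma$ we write $V$ for $V\circ X$. Finally, $a_\pm=\max\{\pm a,0\}$.

\begin{thm}\label{main}
Suppose $\Ric\ge(n-1)kg$. Let $\e>0$ be a constant with $\e\ge\sqrt{n/2}\,\max_{\B}|\zeta|$. Assume that, on $\Sigma$,
\begin{equation}\label{hyp}
H>0,\qquad H\ge(n-1)k_-,\qquad \frac{nH}{n-1}-\frac{(n-1)k_-}{H}\ge3\e .
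\end{equation}
Then every smooth map $X:\Sigma\to\B$ satisfies
\begin{equation}\label{poincare}
\int_\Sigma V\la\II,X^*\bar g\ra\,d\sigma\le\int_\Sigma V\left[\frac{|\vec T^\top|^2+(|\vec T^\perp|-\e)_+^2}{H-\e}+\e(1+\delta^2)\right]d\sigma .
\end{equation}
Equality holds if and only if $X$ extends to a totally geodesic isometric immersion of $(\Omega,g)$ into $\M^m_k$.
\end{thm}

\begin{remark}
Condition \eqref{hyp} holds if $H\ge\max\{3\e,(n-1)k_-\}$, and it implies $H>\e$. For $k=0$ and $H>0$, we may take $X=(\eta,0,\dots,0)$ and let $\e\to0$. This gives \eqref{MW1} with $t=0$. For $k\neq0$ our hypothesis on $H$ is stronger than that of \cite{MW}. In return, every domain in $\B\subset\M^n_k$ satisfying \eqref{hyp} is extremal, whether or not it is round or convex.
\end{remark}

\begin{remark}
Kolesnikov and Milman \cite{KM} obtained \eqref{MW1} on weighted manifolds. The weight $V$ was introduced into Reilly's formula \cite{R} by Qiu and Xia \cite{QX}. Kwong and Miao \cite{KwM} used it to prove a weighted form of \eqref{MW1} for static metrics and under sectional curvature bounds. Those assumptions control the Hessian of the weight, which a Ricci bound does not. Here the weight is pulled back from $\M_k^m$ by an extension of $X$, so its Hessian is expressed through that of the extension.
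\end{remark}

Theorem \ref{main} gives sharp counterparts of \eqref{MW2}. We state the hyperbolic case first.

\begin{thm}\label{hyperbolic}
Suppose $\Ric\ge-(n-1)g$ and $\Sigma$ is connected. Assume that $H\ge n$, or that $n\ge7$ and $H\ge n-1$. Let $X:\Sigma\to\mathbb H^m$, $m\ge n$, be an isometric immersion with mean curvature vector $\vec H_0$. Then for every $o\in\mathbb H^m$, with $V=\cosh d(o,\cdot)$ and $\e=\sqrt{n/2}$,
\begin{equation}\label{total}
\int_\Sigma V(H-\e)\,d\sigma\le\int_\Sigma V\,\frac{(|\vec H_0|-\e)_+^2}{H-\e}\,d\sigma .
\end{equation}
If equality holds, then
\begin{itemize}
\item[a)] $H=|\vec H_0|$ everywhere;
\item[b)] $g$ has the constant sectional curvature of the target, and $X(\Sigma)$ is contained in a totally geodesic submanifold of dimension $n$;
\item[c)] if $X$ is an embedding, $(\Omega,g)$ is isometric to the domain that $X(\Sigma)$ encloses in this submanifold.
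\end{itemize}
\end{thm}

\begin{remark}
For large $n$ the threshold $n-1$ can be lowered to $11\sqrt n$ (Theorem \ref{large}).
\end{remark}

\begin{remark}
When $m=n$ and $\Omega$ is spin, sharp inequalities are known under a lower bound on scalar curvature alone. See \cite{WY,ST} for convex embeddings. For immersions compatible with the spin structure, Hijazi, Montiel and Raulot \cite{HMR} prove an inequality of the form \eqref{total} with $\e=0$. Theorem \ref{hyperbolic} assumes a Ricci bound, but allows any codimension and any topology.
\end{remark}

Next is the case of positive Ricci curvature.

\begin{thm}\label{spherical}
Suppose $\Ric\ge(n-1)g$ and $\Sigma$ is connected. Let $X:\Sigma\to\mathbb S^m$, $m\ge n$, be an isometric immersion with mean curvature vector $\vec H_0$, whose image lies in a closed ball with center $o$ and radius $\rho<\frac\pi2$. Assume
\begin{equation}\label{hypS}
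H\ge\frac{3(n-1)}{\sqrt{2n}}\tan\rho .
\end{equation}
Then \eqref{total} holds with $V=\cos d(o,\cdot)$ and $\e=\sqrt{n/2}\,\tan\rho$. Equality implies {\rm a)}, {\rm b)} and {\rm c)}.
\end{thm}

The rigidity theorems \cite[Theorems 1.5 and 1.6]{MW} require $\II$ to dominate the full second fundamental form of $X$. Under our lower bounds on $H$, it is enough to compare traces.

\begin{thm}\label{rigid}
In the setting of Theorem \ref{hyperbolic} or Theorem \ref{spherical}, suppose $H\ge|\vec H_0|$. Then {\rm a)}, {\rm b)} and {\rm c)} hold.
\end{thm}

The Euclidean analogue is due to Hang and Wang \cite{HW07}. Theorem \ref{rigid} answers \cite[Question 4.1]{MW} affirmatively for all domains satisfying \eqref{hypS}; see Corollary \ref{question}.

Section \ref{s2} contains the proof of Theorem \ref{main}. Theorems \ref{hyperbolic} and \ref{spherical} are deduced in Section \ref{s3}. Section \ref{s4} treats rigidity and states what remains open.

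\section{A Poincar\'e type inequality for maps}\label{s2}

For a map $\Phi:\Omega\to\B$ extending $X$, we write
\[
F=d\Phi,\quad A=\Phi^*\bar g,\quad e=|F|^2,\quad \Gamma=\nabla d\Phi,\quad \tau=\tr\Gamma,\quad W=V\circ\Phi ,
\]
and $\chi=F\nu$ on $\Sigma$. We regard $\zeta$ as a vector field along $\Phi$. The first ingredient is a weighted Reilly formula.

\begin{lemma}\label{reilly}
Let $\Phi\in W^{3,p}$ with $p>n$. Set
\[
Y=\tfrac12\nabla e-\la\tau,F\ra,\qquad S=A-(e-n+1)g,\qquad J=WY+S(\nabla W).
\]
Then
\begin{equation}\label{bulk}
\dv J=W\left[|\Gamma|^2-|\tau|^2+\la S\otimes\zeta,\Gamma\ra+\la\Ric-(n-1)kg,A\ra\right]
\end{equation}
almost everywhere, and
\begin{equation}\label{flux}
\int_\Omega\dv J=-\int_\Sigma V\left[\la\II,X^*\bar g\ra+H|\chi|^2+2\la\chi,\vec T\ra\right]d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The Bochner formula for maps \cite{ES} reads
\[
\dv Y=|\Gamma|^2-|\tau|^2+\la\Ric,A\ra-k(e^2-|A|^2).
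\]
Since $\dv A=\la\tau,F\ra+\frac12\nabla e$, we have $\dv S=-Y$. Hence $\dv J=W\dv Y+\la S,\nabla^2W\ra$. From $\onab^2V=-kV\bar g$ we get
\begin{equation}\label{hessW}
\nabla^2W=W\big(-kA+\la\Gamma,\zeta\ra\big).
\end{equation}
As $\la S,A\ra=|A|^2-e^2+(n-1)e$, \eqref{bulk} follows.

For an orthonormal frame $\{v_\alpha\}$ of $\Sigma$, we have $\Gamma(v_\alpha,\nu)=\nabla_{v_\alpha}\chi-dX(\nabla_{v_\alpha}\nu)$ and $\sum_\alpha\Gamma(v_\alpha,v_\alpha)=\tau(X)+H\chi$. Therefore
\begin{align*}
\la Y,\nu\ra&=\la\nabla\chi,dX\ra-\la\II,X^*\bar g\ra-\la\tau(X),\chi\ra-H|\chi|^2,\\
S(\nabla W,\nu)&=\la\chi,dX(\nabla_\Sigma W)\ra+(n-1-|dX|^2)W\la\chi,\zeta\ra .
\end{align*}
Thus $\la J,\nu\ra-\dv_\Sigma(W\la\chi,dX\ra)$ equals $-W$ times the bracket in \eqref{flux}. The divergence theorem finishes the proof.
\end{proof}

We next choose the extension. Let $\lambda_1,\dots,\lambda_n$ be the singular values of $F$. Given a locally Lipschitz symmetric function $c$ of the $\lambda_i$ with $0\le c\le e/n$, set
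\[
\hA=A-cg,\qquad \mu=\tr\hA\in[0,e],\qquad \tG=\Gamma+\tfrac12\hA\otimes\zeta .
\]
We want $\tG$ to be trace free.

\begin{lemma}\label{exist}
There is a map $\Phi:\Omega\to\B$, of class $W^{3,p}$ for every $p<\infty$, with
\begin{equation}\label{gauge}
\tau=-\tfrac12\mu\zeta\ \text{ on }\Omega,\qquad \Phi=X\ \text{ on }\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
We adapt the convex function method for harmonic maps \cite{HKW,HJW}. Identify $\M_k^m$ (the open hemisphere about $o$ if $k=1$) with $\R^m$ by a radial diffeomorphism. Then \eqref{gauge} is a system $\Delta u=Q(x,u,\nabla u)$, where $Q$ is locally Lipschitz and $|Q|\le C|\nabla u|^2$ for bounded $u$. By elliptic regularity, a $C^1$ weak solution with smooth boundary values lies successively in $W^{2,p}$, $C^{2,\alpha}$ and $W^{3,p}$. We bound in $C^1$ all solutions with boundary values $sX$, $0\le s\le1$.

For $y\in\B$, let $f_y$ be $\cosh d(y,\cdot)-1$, $\frac12d(y,\cdot)^2$ or $1-\cos d(y,\cdot)$ for $k=-1,0,1$. Then $\onab^2f_y=(1-kf_y)\bar g$. Moreover $\la\zeta,\onab f_y\ra\le1-kf_y$. For $k=-1$ this holds because $|\zeta|\le1$ and $|\onab f_y|\le1+f_y$. For $k=1$ the left side equals $1-f_y-V(y)/V$. So a solution satisfies
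\begin{equation}\label{sub}
\Delta(f_y\circ\Phi)\ge\tfrac12(1-kf_y\circ\Phi)\,e\quad\text{where }\ 1-kf_y\circ\Phi>0 .
\end{equation}
With $y=o$, the maximum principle gives $\Phi(\Omega)\subset\B$.

Suppose the gradients are unbounded. Rescale at points where they are largest. By the interior and boundary $W^{2,p}$ estimates, a subsequence converges in $C^1_{\rm loc}$ to a nonconstant map $\Psi$ into $\B$ that satisfies \eqref{sub} weakly. Its domain is either $\R^n$, or a half space on whose boundary $\Psi$ is constant. We claim that there is $q\in\B$ such that
\begin{equation}\label{claim}
f_y\circ\Psi\le f_y(q)\quad\text{whenever $f_y\circ\Psi$ is subharmonic.}
\end{equation}
On a half space, let $q$ be the boundary value and use the maximum principle for bounded subharmonic functions. On $\R^n$, the spherical means of $f_o\circ\Psi$ are bounded, so \eqref{sub} gives
\[
\int_1^\infty\Big(r^{2-n}\int_{B_r}|d\Psi|^2\Big)\frac{dr}r<\infty .
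\]
By the Poincar\'e inequality there are $r_i\to\infty$ and $q\in\B$ with $r_i^{-n}\int_{B_{r_i}}|\Psi-q|^2\to0$. The mean value inequality on $B_{r_i-|x|}(x)$ then gives \eqref{claim} at every $x$.

Consider the set of $y$ on the segment from $o$ to $q$ such that $d(y,\Psi)\le d(y,q)$ everywhere. It is closed, and it contains $o$ by \eqref{claim}. If $y$ belongs to it, then $d(y,\Psi)\le\rho$. So $f_{y'}\circ\Psi$ is subharmonic for $y'$ near $y$, and the set is open by \eqref{claim}. It therefore contains $q$. This makes $\Psi$ constant, a contradiction.

Let $K_s(u)$ be the solution $v$ of $\Delta v=Q(x,u,\nabla u)$, $v|_\Sigma=sX$. This is a compact homotopy on $C^1(\Omega,\R^m)$ whose fixed points are bounded. By \eqref{sub}, the only fixed point of $K_0$ is $0$. It has index one, since $\|K_0(u)\|=O(\|u\|^2)$. By the Leray--Schauder degree, $K_1$ has a fixed point.
\end{proof}

For this $\Phi$, substitute $S=\hA-\big(\mu-(n-1)(1-c)\big)g$ and \eqref{gauge} into \eqref{bulk}. The Ricci bound gives
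\begin{equation}\label{square}
\dv J\ge W\Big[|\tG|^2+\tfrac14|\zeta|^2\big(\mu^2-|\hA|^2-2(n-1)(1-c)\mu\big)\Big].
\end{equation}
Since $\tG$ is symmetric and trace free, every unit vector $N$ satisfies
\begin{equation}\label{kato}
|\tG(N,\cdot)|^2\le\tfrac{n-1}n|\tG|^2 .
\end{equation}
The second term in \eqref{square} has no sign. We will absorb it by a Hardy type argument, using the following algebraic facts.

\begin{lemma}\label{algebra}
Let $\lambda_i\ge0$ and $0\le b\le1$. Put
\[
a_i=\lambda_i-b,\qquad\phi^2=\sum_i a_i^2,\qquad\Lambda=\sum_{i<j}(\lambda_i\lambda_j-b^2)^2 .
\]
Then
\begin{equation}\label{alg1}
\sum_{i<j}(\lambda_i^2-b^2)(\lambda_j^2-b^2)\ge\Lambda-nb^2\phi^2 .
\end{equation}
Moreover, for every $j$ and every $C\ge\sqrt{n/2}$,
\begin{equation}\label{alg2}
\big|\lambda_j\phi^2-a_j(\lambda_j^2-b^2)\big|\le C\phi^2+\frac{\Lambda}{2C}.
\end{equation}
\end{lemma}

\begin{proof}
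We have $(\lambda_i^2-b^2)(\lambda_j^2-b^2)=(\lambda_i\lambda_j-b^2)^2-b^2(a_i-a_j)^2$ and $\sum_{i<j}(a_i-a_j)^2\le n\phi^2$. This proves \eqref{alg1}.

The quantity inside the absolute value in \eqref{alg2} equals $E=\lambda_j\sum_{i\ne j}a_i^2-ba_j^2$. Since $C\ge1$, we have $E\ge-C\phi^2$. For the upper bound, use $\lambda_j-C\le\lambda_j^2/(4C)$ and $\lambda_ja_i=(\lambda_i\lambda_j-b^2)-ba_j$:
\[
E-C\phi^2\le\frac1{4C}\sum_{i\ne j}\lambda_j^2a_i^2-Ca_j^2\le\frac{\Lambda+(n-1)a_j^2}{2C}-Ca_j^2\le\frac\Lambda{2C}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $b=\min\{1,\frac1n\sum_i\lambda_i\}$, and take $\Phi$ from Lemma \ref{exist} with $c=b^2$. Define $a_i$, $\phi$, $\Lambda$ as in Lemma \ref{algebra}. At each point choose orthonormal systems $\{e_i\}$, $\{u_i\}$ with $Fe_i=\lambda_iu_i$, and let $Re_i=u_i$. Then $\phi=|F-bR|$ is the distance from $F$ to the set
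\[
\mathcal C=\{tR' : 0\le t\le1,\ R'\text{ a linear isometric embedding}\}.
\]

\emph{Step 1: a pointwise estimate.} The quantity $\mu^2-|\hA|^2$ is twice the left side of \eqref{alg1}. Also $\mu=\phi^2$ when $b<1$. As $\frac n2|\zeta|^2\le\e^2$, \eqref{square} gives
\begin{equation}\label{st1}
\dv J\ge W\left[|\tG|^2+\tfrac12|\zeta|^2\Lambda-\e^2\phi^2\right].
\end{equation}

Along a geodesic with unit tangent $N$, write $F$ in parallel frames. The function $\phi^2$ is Lipschitz. At each point it is touched from above by $|F-bR|^2$ with $bR$ held fixed. So wherever it is differentiable, $N(\phi^2)=2\la F-bR,\Gamma(N,\cdot)\ra$, and hence
\[
N(W\phi^2)=W\Big[2\la F-bR,\tG(N,\cdot)\ra+\big\la\zeta,\big(\phi^2F-(F-bR)\hA\big)N\big\ra\Big].
\]
Let $0\le z\le\e$. By \eqref{kato},
\[
2z\,|\la F-bR,\tG(N,\cdot)\ra|\le\left(1-\tfrac1{2n}\right)\big(|\tG|^2+\e^2\phi^2\big).
\]
The map $\phi^2F-(F-bR)\hA$ sends $e_j$ to $\big(\lambda_j\phi^2-a_j(\lambda_j^2-b^2)\big)u_j$. Applying \eqref{alg2} with $C=\e/|\zeta|$ where $\zeta\ne0$, we get
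\[
z\,\big|\big\la\zeta,\big(\phi^2F-(F-bR)\hA\big)N\big\ra\big|\le\e^2\phi^2+\tfrac12|\zeta|^2\Lambda .
\]
Together with \eqref{st1}, these estimates yield
\begin{equation}\label{st2}
\dv J+zN(W\phi^2)+3\e^2W\phi^2\ge\frac W{2n}\big(|\tG|^2+\e^2\phi^2\big).
\end{equation}

\emph{Step 2: integration along normal geodesics.} We argue as in Heintze--Karcher \cite{HK}. Fix $x\in\Sigma$ and consider $\gamma(s)=\exp_x(-s\nu)$ before its cut point. Let $j(s)$ be the Jacobian of the normal exponential map, and $h=-j'/j$. Then $h(0)=H(x)$ and
\[
h'\ge\frac{h^2}{n-1}+(n-1)k .
\]
The right side is nonnegative at $h=H(x)$, so $h\ge H(x)$ by ODE comparison. Take $N=-\gamma'$ and $z=\e H(x)/h\in(0,\e]$. By \eqref{hyp},
\[
-(zj)'=\e H\Big(1+\frac{h'}{h^2}\Big)j\ge\e\Big(\frac{nH}{n-1}-\frac{(n-1)k_-}H\Big)j\ge3\e^2j .
\]
For $f=W\phi^2\ge0$ this gives $(zNf+3\e^2f)j\le-(zjf)'$. So the integral of the left side up to the cut point is at most $\e f(x)$. Integrate over $x\in\Sigma$. Since the cut locus has measure zero, \eqref{st2} implies
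\begin{equation}\label{st3}
\int_\Omega\dv J+\e\int_\Sigma V\phi^2\,d\sigma\ge\frac1{2n}\int_\Omega W\big(|\tG|^2+\e^2\phi^2\big)\ge0 .
\end{equation}

\emph{Step 3: the boundary terms.} At a point of $\Sigma$, choose a unit vector $\vec n$ orthogonal to the image of $dX$ with $\la\chi,\vec n\ra=|\chi^\perp|$. As $m\ge n$, there is a linear isometric embedding of $T\Sigma$ into $\vec n^\perp$ at distance $\delta$ from $dX$. Extending it by $\nu\mapsto\vec n$, we obtain
\begin{equation}\label{bdry}
\phi^2\le\sum_i(\lambda_i-1)^2\le\delta^2+|\chi-\vec n|^2=\delta^2+1+|\chi|^2-2|\chi^\perp| .
\end{equation}
By \eqref{flux}, \eqref{st3} and \eqref{bdry}, the left side of \eqref{poincare} is at most
\[
\int_\Sigma V\left[-(H-\e)|\chi|^2-2\la\chi,\vec T\ra-2\e|\chi^\perp|+\e(1+\delta^2)\right]d\sigma .
\]
Maximizing the integrand over $\chi^\top$ and $\chi^\perp$ proves \eqref{poincare}.

If equality holds, \eqref{st3} gives $\phi=0$ and $\tG=0$ on $\Omega$. Then $\hA=0$, so $\Gamma=0$ and $A$ is parallel. Equality in \eqref{bdry} shows that $A=g$ on $\Sigma$. Thus $\Phi$ is a totally geodesic isometric immersion. Conversely, if $X$ extends to such an immersion, then $\delta=0$, $\vec T^\top=0$ and $|\vec T^\perp|=H$. Both sides of \eqref{poincare} then equal $\int_\Sigma VH\,d\sigma$.
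\end{proof}

For $k=-1$, the assumption $H\ge n-1$ was needed only in Step 2. In high dimensions it can be avoided by using $\nabla W$ in place of the normal geodesics. We have not optimized the constants.

\begin{thm}\label{large}
Let $k=-1$, $n\ge40000$ and $\e=11\sqrt n$. Then Theorem \ref{main} holds with \eqref{hyp} replaced by $H>\e$.
\end{thm}

\begin{proof}
Take $\Phi$ from Lemma \ref{exist} with $c=\min\{1,e/n\}$, so that $\mu=(e-n)_+$ and $(1-c)\mu=0$. Put
\[
x=|F-R|^2=\sum_i(\lambda_i-1)^2,\qquad\beta=\frac n{100},\qquad G(x)=\frac{2nx}{x+\beta},
\]
and $\lambda=\max_i\lambda_i\le1+\sqrt x$. By \eqref{hessW} and $|\zeta|\le1$, we have $\Delta W\ge W(e-\frac\mu2)$. Also $\nabla W=WF^*\zeta$ and $|F^*\zeta|\le\lambda$. Differentiating $x$ as in Step 1,
\[
\la\nabla x,F^*\zeta\ra=2\la F-R,\tG(F^*\zeta,\cdot)\ra-\la(F-R)\hA F^*\zeta,\zeta\ra .
\]
Hence \eqref{square} and \eqref{kato} give, almost everywhere,
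\begin{equation}\label{hardy2}
\dv(J+G\nabla W)\ge W\Big[\tfrac1n|\tG|^2+G\big(e-\tfrac\mu2-t_1-t_2-t_3\big)\Big].
\end{equation}
Here the term with $G$ is absent if $x=0$, and otherwise
\begin{gather*}
t_1=\frac{(|\hA|^2-\mu^2)_+(x+\beta)}{8nx},\qquad
t_2=\frac{\beta\max_j|\lambda_j(\lambda_j-1)(\lambda_j^2-c)|}{x(x+\beta)},\\
t_3=\frac{G'^2x\lambda^2}{G}=\frac{2n\beta^2\lambda^2}{(x+\beta)^3}.
\end{gather*}
We claim that $t_1+t_2+t_3<e-\frac\mu2$ when $x>0$ and $e>0$. From $\lambda^2\le\frac98x+9$ and $\beta^2x\le\frac4{27}(x+\beta)^3$, we have $t_3\le\frac n3+1800\le0.38n$.

Suppose $e\ge n$, so that $e-\frac\mu2=\frac12(e+n)$. By \eqref{alg1} with $b=1$, $t_1\le\frac14(x+\beta)\le\frac14(e+n+\beta)$. Also $t_2\le\beta(2+\sqrt x)^2/(x+\beta)\le\beta+4$. The claim follows from $\frac14(e+n)\ge\frac n2$.

Suppose $e<n$, so that $\mu=0$. Then $t_2\le2\sqrt{t_1t_3}$, and it suffices to show $\sqrt{t_1}+\sqrt{t_3}<\sqrt e$. We have $|\hA|^2\le e^2$. If $\bar\lambda$ is the mean of the $\lambda_i$, we also have $|\hA|^2\le\sum_i(\lambda_i^2-\bar\lambda^2)^2\le4\lambda^2x$. For $x\ge9\beta$, this gives $t_1\le0.14e$, while $t_3\le0.2e$. For $x<9\beta$, it gives $t_1\le\lambda^2/20\le0.0055n$, while $t_3\le0.38n$ and $\sqrt e\ge\sqrt n-\sqrt x\ge0.7\sqrt n$. This proves the claim. If $e=0$, all $t_i$ vanish.

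On $\Sigma$ let $w^2=\delta^2+|\chi-\vec n|^2$ with $w\ge0$. Then $x\le w^2$ by \eqref{bdry}, and $|\chi|\le1+w$. So
\[
G\,\partial_\nu W\le V\frac{2n(1+w)}{w^2+\beta}\,w^2\le(200+10\sqrt n)Vw^2\le\e Vw^2 .
\]
Integrating \eqref{hardy2} gives $\int_\Omega\dv J+\e\int_\Sigma Vw^2d\sigma\ge0$, and Step 3 yields \eqref{poincare}.

In the case of equality, $\tG=0$, and $x=0$ or $e=0$ at each point. By continuity one of these alternatives holds on all of $\Omega$. If $e\equiv0$, then $\partial_\nu W=0<w$, so the last display is strict. Thus $x\equiv0$, and $\Phi$ is isometric and totally geodesic.
\end{proof}

\section{Application to total mean curvature}\label{s3}

\begin{proof}[Proof of Theorems \ref{hyperbolic} and \ref{spherical}]
We first check \eqref{hyp}. If $k=1$, then $\max_\B|\zeta|=\tan\rho$, and \eqref{hyp} is \eqref{hypS}. If $k=-1$, let $\B$ be any ball about $o$ containing $X(\Sigma)$. Then $|\zeta|<1$, so $\e=\sqrt{n/2}$ is admissible. The function $H\mapsto\frac{nH}{n-1}-\frac{n-1}H$ is increasing. At $H=n-1$ it equals $n-1$, which is at least $3\sqrt{n/2}$ for $n\ge7$. At $H=n$ it equals $n+\frac1{n-1}+\frac1n$. This exceeds $3\sqrt{n/2}$, by inspection for $n=2,3,4$, and because $n>\frac92$ otherwise.

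For an isometric immersion, $\la\II,X^*\bar g\ra=H$, $\delta=0$, $\vec T^\top=0$ and $\vec T^\perp=\vec H_0$. Thus \eqref{poincare} becomes \eqref{total}.

If equality holds, $X$ extends to a totally geodesic isometric immersion $\Phi:\Omega\to\B$. This gives a) and b). Let $P$ be the complete totally geodesic $n$-dimensional submanifold containing $\Phi(\Omega)$, intersected with the open hemisphere about $o$ if $k=1$. Then $P$ is diffeomorphic to $\R^n$, and $\Phi:\Omega\to P$ is a local isometry.

If $X$ is an embedding, $P\setminus X(\Sigma)$ has two components. The number of preimages under $\Phi$ is constant on each. It vanishes on the outer component and changes by one across $X(\Sigma)$, so it is one on the inner component. Since $\Phi$ is open on the interior of $\Omega$, no interior point maps to $X(\Sigma)$. So $\Phi$ is an isometry onto the closure of the inner component, which proves c).
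\end{proof}

\begin{remark}
The same proof, with Theorem \ref{large}, gives Theorem \ref{hyperbolic} for $n\ge40000$ under the assumption $H>\e=11\sqrt n$.
\end{remark}

\begin{remark}
For $n\ge3$, \eqref{hyp} implies $H\ge2\e$. Then
\[
\frac{(|\vec H_0|-\e)^2}{H-\e}-(H-\e)\le2(|\vec H_0|-H)+\frac{2(|\vec H_0|-H)^2}{H}.
\]
So Theorems \ref{hyperbolic} and \ref{spherical} also give a sharp inequality in which $\e$ does not appear:
\[
\int_\Sigma V|\vec H_0|\,d\sigma\le\int_\Sigma V\,\frac{|\vec H_0|^2}H\,d\sigma .
\]
\end{remark}

\section{Rigidity results}\label{s4}

\begin{proof}[Proof of Theorem \ref{rigid}]
Since $H>\e$ and $H\ge|\vec H_0|$, we have $(|\vec H_0|-\e)_+\le H-\e$. So equality holds in \eqref{total}.
\end{proof}

Hang and Wang \cite{HW09} proved that domains in a hemisphere are rigid under $\Ric\ge(n-1)g$ if the boundary metric is fixed and the second fundamental form does not decrease. Question 4.1 of \cite{MW} asks whether a comparison of mean curvatures is enough. We obtain the following partial answer.

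\begin{cor}\label{question}
Let $D\subset\mathbb S^n$ be a smooth compact domain in a ball of radius $\rho<\frac\pi2$, whose boundary has mean curvature $H_{\mathbb S}\ge\frac{3(n-1)}{\sqrt{2n}}\tan\rho$. Suppose that
\begin{itemize}
\item $(\Omega,g)$ satisfies $\Ric\ge(n-1)g$;
\item $X:\Sigma\to\partial D$ is an isometry;
\item $H\ge H_{\mathbb S}\circ X$.
\end{itemize}
Then $(\Omega,g)$ is isometric to $D$.
\end{cor}

\begin{proof}
A compact connected manifold with $\Ric\ge0$ and $H>0$ has connected boundary \cite{K}. Apply Theorem \ref{rigid} with $m=n$.
\end{proof}

\begin{remark}
A geodesic ball of radius $\rho$ satisfies the hypothesis when $\tan^2\rho\le\frac13\sqrt{2n}$, so the admissible radii approach $\frac\pi2$ as $n\to\infty$. Under a scalar curvature bound, rigidity is known for metrics close to the round one on certain balls and convex domains \cite{BM,CMT}, and for general fill-ins of certain round caps \cite{ZZ,Caps}. Corollary \ref{question} requires neither closeness of the metrics nor convexity of $D$.
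\end{remark}

Our results fall short of a complete analogue of \eqref{MW2}, since they need a lower bound on $H$ and contain the shift $\e$. Both come from absorbing the second term in \eqref{square}. We have not been able to settle the following.

\begin{ques}
Does Theorem \ref{hyperbolic} hold with $\e=0$, assuming only $H>0$?
\end{ques}

\end{document}
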